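\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Supercritical fractional Neumann problems]{Boundary layers for the fractional semilinear\\ Neumann problem with arbitrary exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^n$, $n\geq2$, be any smooth bounded domain. Stinga and Volzone proved that
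$$\begin{cases}
(-\e\Delta)^{1/2}u+u=u^{p},&\hbox{in}~\Omega,\\
\partial_\nu u=0,&\hbox{on}~\partial\Omega,\\
u>0,&\hbox{in}~\Omega,
\end{cases}$$
has a nonconstant solution for small $\e$ when $1<p<(n+1)/(n-1)$. We remove the upper bound on the exponent. For every $p>1$ we construct solutions that concentrate along the whole boundary, for all $\e$ outside a set whose measure in $(0,t)$ is smaller than any power of $t$. In the plane we also remove the exceptional set: there is a nonconstant solution for every small $\e$ and every $p>1$, with the possible exception of finitely many exponents, which lie in $[3,5)$ and do not depend on the domain.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

C.-S. Lin, W.-M. Ni and I. Takagi showed in \cite{LNT} that the Neumann problem
\begin{equation}\label{local}
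-\e\Delta u+u=u^p\quad\hbox{in}~\Omega,\qquad\partial_\nu u=0\quad\hbox{on}~\partial\Omega,
\end{equation}
has a nonconstant positive solution if $\e$ is small and $p>1$ is subcritical. Lin and Ni \cite{LN} conjectured that the restriction on $p$ is unnecessary. The critical case is by now well understood, see \cite{WZ} and the references there. For arbitrary $p$ and $\Omega$, A. Malchiodi and M. Montenegro \cite{MM1,MM2} found solutions concentrating on all of $\partial\Omega$ along a sequence $\e_j\to0$. The sequence is chosen to avoid the \emph{resonant} values of $\e$, at which the linearized equation degenerates.

Here we study the same question for the nonlocal problem
\begin{equation}\label{main}
\begin{cases}
(-\e\Delta)^{1/2}u+u=u^p,&\hbox{in}~\Omega,\\
\partial_\nu u=0,&\hbox{on}~\partial\Omega,\\
u>0,&\hbox{in}~\Omega,
\end{cases}
\end{equation}
in a smooth bounded domain $\Omega\subset\R^n$, $n\ge2$. The operator is the spectral one: if $-\Delta_N\varphi_j=\lambda_j\varphi_j$ are the Neumann eigenfunctions, then $(-\e\Delta_N)^{1/2}\varphi_j=(\e\lambda_j)^{1/2}\varphi_j$. The energy of a solution, which equals that of its harmonic extension to $\Omega\times(0,\infty)$, is
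$$\mathcal I_\e(u)=\frac12\int_\Omega\big(|(-\e\Delta_N)^{1/4}u|^2+u^2\big)\,dx-\frac1{p+1}\int_\Omega u^{p+1}\,dx.$$
Problem \eqref{main} was introduced by P. R. Stinga and B. Volzone. Their existence theorem \cite[Theorem~4.3, Corollary~4.4]{SV} gives, for small $\e$, a nonconstant solution with $\mathcal I_\e\le C\e^{n/2}$, under the hypothesis
\begin{equation}\label{subcritical}
1<p<\frac{n+1}{n-1}.
\end{equation}

Solutions of \eqref{main} describe the steady states of a Keller--Segel system with logarithmic sensitivity in which the chemical diffuses nonlocally, see \cite{SV}. There $p$ is the ratio between the chemotactic coefficient and the diffusivity of the cells. Nothing in the model suggests \eqref{subcritical}. It is needed for compactness in the Mountain Pass Lemma.

Among later works, Ustinov \cite{U} gave sufficient conditions for the existence of ground states of spectral Neumann problems at the critical exponent. For the integral fractional Laplacian with an exterior Neumann condition, which is a different operator, subcritical problems are treated in \cite{Chen,GT}, and Cinti and Colasuonno \cite{CC1,CC2} obtained radial solutions of supercritical problems. We are not aware of an existence theorem for \eqref{main} with supercritical $p$ in a general domain.

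We prove two such theorems. Let $d(x)=\operatorname{dist}(x,\partial\Omega)$ and let $Q$ be the ground state of $(-\Delta)^{1/2}Q+Q=Q^p$ on the line.
\begin{enumerate}[(i)]
\item For \emph{every} $n\ge2$, \emph{every} $\Omega$ and \emph{every} $p>1$, problem \eqref{main} has a solution uniformly close to $Q(d/\sqrt\e)$ for all small $\e$ outside a set $\mathcal E$ with $|\mathcal E\cap(0,t)|=O(t^m)$ for all $m$ (Theorem \ref{thm:layers}).
\item If $n=2$, there is a nonconstant solution for \emph{every} small $\e$, as soon as $p>1$ does not belong to a certain finite set $\mathcal P\subset[3,5)$, independent of $\Omega$ (Theorem \ref{thm:plane}, Corollary \ref{cor:plane}). In particular this holds for all $p\geq5$.
\end{enumerate}
The full analogue of the Lin--Ni existence conjecture would assert existence for all $n$, all $p$ and all small $\e$. We do not prove it. What is missing is the set $\mathcal E$ of values of $\e$, when $n\geq3$ or $p\in\mathcal P$. We do not know whether $\mathcal P$ is empty.

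The plan of the proof of (i) is that of \cite{MM1,MM2}. One builds very accurate approximate solutions, and then uses perturbation theory \cite{Kato} to show that the small eigenvalues of the linearization cross zero quickly as $\e$ varies. In our case the layer decays only like $\e/d^2$, so it interacts with the whole domain at a finite order in $\e$, and $u^p$ need not be smooth at $u=0$. For this reason we do not expand in powers of $\e$. We iterate in a class of conormal functions, in the spirit of \cite{Melrose}, and reduce the linear estimates to local ones by subordination. The nondegeneracy of $Q$, due to Frank and Lenzmann \cite{FL}, is essential.

In the classical constructions of solutions concentrating on curves, resonant parameters are excluded by a gap condition \cite{MM1,dPKW}. For (ii) we treat them by a degree argument. It works when the cubic coefficient $B(p)$ of the pitchfork bifurcation from the straight layer does not vanish. For the local equation this bifurcation goes back to Dancer \cite{Dancer}, see also \cite{ABIK}. Our profile $Q$ is not explicit, and we estimate $B(p)$ by means of scaling identities.

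Section \ref{sec:profile} contains the one dimensional analysis, including the sign of $B(p)$ (Proposition \ref{prop:B}). In Section \ref{sec:linear} we prove estimates for the linear Neumann problem that are uniform in $\e$. Sections \ref{sec:layers} and \ref{sec:plane} contain the precise statements and the proofs of (i) and (ii).

We always write $h=\e^{1/2}$ and $\Gamma=\partial\Omega$. The letters $c,C$ stand for positive constants independent of $h$, and $f\sim g$ means $cg\le f\le Cg$. The symbol $o(\cdot)$ refers to $h\to0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The one dimensional profile and its linearization}\label{sec:profile}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $D=-i\partial_t$ on $\R$. We use the results of \cite{FL} in the form given in \cite[Proposition~3.1, Theorems~3 and~4]{FLS}.

\begin{theorem}[Ground state]\label{thm:FL}
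Let $p>1$. Every positive solution in $H^{1/2}(\R)$ of $|D|Q+Q=Q^p$ belongs to $H^2\cap C^\infty$ and satisfies $Q\sim(1+t^2)^{-1}$. There is exactly one such solution $Q$ which is even and for which $|D|+1-pQ^{p-1}$ has Morse index one on $L^2(\R)$. The kernel of this operator is spanned by $Q'$.
\end{theorem}

Unless otherwise stated, operators on the line act on even functions, integrals in $t$ are taken over $(0,\infty)$, and $(\cdot,\cdot)$ is the corresponding scalar product. Put
$$V=pQ^{p-1},\qquad\omega_\xi=(D^2+\xi^2)^{1/2},\qquad L_\xi=\omega_\xi+1-V,\qquad\xi\ge0,$$
and
$$R_\lambda=(1+\lambda|D|)^{-1}=\int_0^\infty e^{-\tau}e^{-\lambda\tau|D|}\,d\tau,\qquad\lambda>0.$$
Let $\Y$ be the Banach space of even functions $f$ with $(1+t^2)f\in L^\infty$. Since
\begin{equation}\label{cauchy}
e^{-\tau|D|}\frac1{1+t^2}=\frac{1+\tau}{(1+\tau)^2+t^2}\le\frac{1+\tau}{1+t^2},
\end{equation}
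$R_\lambda$ is bounded on $\Y$. By the resolvent identity it is analytic in $\lambda$, with $\lambda\partial_\lambda R_\lambda=R_\lambda^2-R_\lambda$.

\begin{lemma}\label{lem:Q}
The operator $1-VR_1$ is invertible on $\Y$, and $p\mapsto Q\in\Y$ is real analytic. Moreover $|(t\partial_t)^jQ|\le C_jQ$ for all $j$, and
\begin{equation}\label{scaling}
L_0Q=-(p-1)Q^p,\qquad L_0(tQ')=Q^p-Q.
\end{equation}
\end{lemma}

\begin{proof}
As $R_1$ is the convolution with an integrable function and $V$ vanishes at infinity, $VR_1$ is compact on $\Y$. If $f=VR_1f$, then $R_1f$ is an even element of the kernel in Theorem \ref{thm:FL}, so $f=0$. Hence $1-VR_1$ is invertible, and so is $1-R_1V$.

Writing $u^q=Q^q(u/Q)^q$, we see that $(q,\lambda,u)\mapsto u-R_\lambda u^q$ is analytic near $(p,1,Q)\in\R^2\times\Y$. By the implicit function theorem its zeros near this point form an analytic family $u(q,\lambda)$ of positive functions. For $q$ near $p$, the linearization at $u(q,1)$ on the full space $L^2(\R)$ has exactly two eigenvalues below a small positive level. One is negative, and the other is $0$, with eigenfunction $\partial_tu(q,1)$. Thus $u(q,1)$ is the ground state for the exponent $q$.

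Next, $Q(\cdot/\lambda)^p\to Q^p$ in $\Y$ as $\lambda\to1$, because $p>1$. Hence $Q(\cdot/\lambda)=R_\lambda[Q(\cdot/\lambda)^p]\to Q$ in $\Y$, and $Q(\cdot/\lambda)=u(p,\lambda)$. Differentiating in $\lambda$ gives $(t\partial_t)^jQ\in\Y$ and the second identity in \eqref{scaling}. The first one is the equation for $Q$.
\end{proof}

\subsection{The resonant frequency}

\begin{lemma}\label{lem:k}
There is exactly one $k\geq0$ such that $L_k$ is not invertible. We have $k>0$, the operator $L_{2k}$ is positive definite, and $\ker L_k$ is spanned by a function $0\le Z\in H^1$ with $(Z,Z)=1$. It satisfies
\begin{equation}\label{virial}
\int tV'Z^2=-(D^2\omega_k^{-1}Z,Z),\qquad\gamma:=\int(V+tV'-1)Z^2=k^2(\omega_k^{-1}Z,Z)>0.
\end{equation}
For all $\xi\ge0$ and all even $f\in L^2$,
\begin{equation}\label{fiber}
\|f-(f,Z)Z\|_{L^2}+\min\{1,|\xi-k|\}\,|(f,Z)|\le C\|f-(1+\omega_\xi)^{-1}Vf\|_{L^2}.
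\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:FL} and \eqref{scaling}, the spectrum of $L_0$ consists of a simple negative eigenvalue and a subset of $[c,\infty)$. The family $L_\xi$ is strictly increasing and $\|L_\xi-L_{\xi'}\|\le|\xi-\xi'|$. So the spectrum of $L_\xi$ below $c$ is at most one simple eigenvalue. The bottom $\mu(\xi)$ of the spectrum is continuous, strictly increasing while it is below $c$, and tends to infinity. Let $k$ be its zero. We can take $Z\ge0$ because $e^{-\tau\omega_k}$ preserves positivity, by subordination.

The quadratic form of $L_k\ge0$ at $\lambda^{1/2}Z(\lambda\,\cdot)$ equals
$$((\lambda^2D^2+k^2)^{1/2}Z,Z)+1-\int V(t/\lambda)Z^2.$$
It is minimal at $\lambda=1$, which gives the first identity in \eqref{virial}. The second follows from the first and $\int(V-1)Z^2=(\omega_kZ,Z)$.

For $\xi\ne k$ the inverse of $1-(1+\omega_\xi)^{-1}V$ is $1+L_\xi^{-1}V$. It is uniformly bounded outside any neighborhood of $k$. Near $k$, perturbation theory for a simple eigenvalue gives $\mu'(k)=\gamma/k>0$ and
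$$L_\xi^{-1}=\frac{(\cdot\,,Z)Z}{\mu'(k)(\xi-k)}+O(1).$$
This proves \eqref{fiber} for $\xi\neq k$. The case $\xi=k$ follows by continuity.
\end{proof}

\subsection{The cubic coefficient}

The next result is needed only in Section \ref{sec:plane}. For $p>2$ let $g=p(p-1)Q^{p-2}Z^2$ and
\begin{equation}\label{B}
\begin{gathered}
B(p)=B_1+B_2,\qquad B_1=p(p-1)(p-2)\int Q^{p-3}Z^4,\\
B_2=2(g,L_0^{-1}g)+(g,L_{2k}^{-1}g).
\end{gathered}
\end{equation}

\begin{proposition}[Sign of the cubic coefficient]\label{prop:B}
The function $B$ is real analytic on $(2,\infty)$ and positive on $[5,\infty)$. Therefore
$$\mathcal P=\{p\ge3:B(p)=0\}$$
is a finite subset of $[3,5)$.
\end{proposition}

\begin{proof}
{\sc Step 1. Analyticity.} Each of the functions $(1+t^2)Q^{p-1}$, $Q^{p-2}$ and $Q^{p-3}/(1+t^2)$ is a power of $(1+t^2)Q$ times $(1+t^2)^{2-p}$. By Lemma \ref{lem:Q} they are analytic in $p>2$, with values in $L^\infty$. Since $\mu'(k)\ne0$, the number $k$ and the function $Z\in H^1\subset L^\infty$ are analytic in $p$. Taking Fourier transforms in $Z=(1+\omega_k)^{-1}VZ$ shows that $tZ\in L^2$ is analytic too. Hence all the terms in \eqref{B} are finite and analytic.

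\smallskip
\noindent{\sc Step 2. Lower bounds for the three terms.} Let $S=\int Q^{p+1}$ and $z=Z/Q$, and let $\mathsf E$ be the average with respect to the probability measure $S^{-1}Q^{p+1}dt$. Put
$$\mathsf m=\int VZ^2=pS\,\mathsf Ez^2=1+(\omega_kZ,Z),\qquad\theta=\frac{(D^2\omega_k^{-1}Z,Z)}{\mathsf m}\in(0,1),$$
and $\vartheta=\frac{p+1}{p-1}\theta$, $B_*=(p-1)\mathsf m^2/S$. From $\mathsf Ez^4\ge(\mathsf Ez^2)^2$ we get
\begin{equation}\label{B1}
B_1\ge\frac{p-2}pB_*.
\end{equation}

The function $Y=tQ'+Q/(p+1)$ is orthogonal to $Q^p$, and $L_0Y=\frac2{p+1}Q^p-Q$ by \eqref{scaling}. Hence $(L_0Y,Q)=(Y,L_0Q)=0$, that is, $\int Q^2=2S/(p+1)$. It follows that
$$(L_0Q,Q)=-(p-1)S,\qquad(L_0Y,Y)=-(Q,Y)=\frac{p-1}{(p+1)^2}S.$$
Also $(g,Q)=(p-1)\mathsf m$ and, by \eqref{virial}, $(g,tQ')=\int tV'Z^2=-\theta\mathsf m$. The form of $L_0$ has index one, so it is nonnegative on the $L_0$--orthogonal complement of $Q$. Decomposing $L_0^{-1}g$ along $Q$, $Y$ and their $L_0$--orthogonal complement, we obtain
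\begin{equation}\label{B2}
(g,L_0^{-1}g)\ge\frac{(g,Q)^2}{(L_0Q,Q)}+\frac{(g,Y)^2}{(L_0Y,Y)}=\big((1-\vartheta)^2-1\big)B_*.
\end{equation}

Since $\mathsf Ez^3\geq(\mathsf Ez^2)^{3/2}$, we have $(g,Z)^2\ge\frac{p-1}p\mathsf mB_*$. By the Cauchy--Schwarz inequality and $\omega_{2k}^2=4\omega_k^2-3D^2$,
$$\big(1+(\omega_{2k}Z,Z)\big)^2\le\mathsf m\big(1+(\omega_{2k}^2\omega_k^{-1}Z,Z)\big)\le\mathsf m^2(4-3\theta).$$
As $(L_{2k}Z,Z)=1+(\omega_{2k}Z,Z)-\mathsf m$ and $L_{2k}>0$, this yields
\begin{equation}\label{B3}
(g,L_{2k}^{-1}g)\ge\frac{(g,Z)^2}{(L_{2k}Z,Z)}\ge\frac{p-1}p\,\frac{B_*}{\sqrt{4-3\theta}-1}.
\end{equation}

\smallskip
\noindent{\sc Step 3. Conclusion.} The function $(\sqrt{4-3\theta}-1)^{-1}$ is convex on $(0,1)$, and its tangent line at $\theta=\frac{12}{25}$ is $\frac5{12}+\frac{125}{48}\theta\ge\frac5{12}+\frac52\theta$. If $p\ge5$ then $\theta\ge\frac23\vartheta$, and \eqref{B1}--\eqref{B3} give
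$$\frac{B(p)}{B_*}\ge\frac35+2(1-\vartheta)^2-2+\frac45\Big(\frac5{12}+\frac53\vartheta\Big)=2\Big(\vartheta-\frac23\Big)^2+\frac2{45}>0.$$
Thus $B$ is not identically zero, and it has finitely many zeros in $[3,5]$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The linear Neumann problem: uniform estimates}\label{sec:linear}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $A=(-\Delta_N)^{1/2}$, a self-adjoint operator on $L^2(\Omega)$ with domain $H^1(\Omega)$. For $0<h<1$ put $K=(1+hA)^{-1}$, so that \eqref{main} reads $u=Ku^p$. With $G_r=(1-r^2\Delta_N)^{-1}$, the spectral theorem gives
\begin{equation}\label{subord}
K=\int_0^\infty e^{-\tau}e^{-h\tau A}\,d\tau=\frac2\pi\int_0^\infty G_{h\tau}\,\frac{d\tau}{1+\tau^2}.
\end{equation}
The operators $K$, $G_r$ and $e^{-tA}$ preserve positivity and are contractions on $L^2$ and $L^\infty$. We need two known facts. First, the Gaussian bounds for the Neumann heat kernel imply that the kernel of $e^{-tA}$ satisfies
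\begin{equation}\label{poisson}
P_t(x,z)\sim\frac t{(t+|x-z|)^{n+1}}\quad\hbox{for}~t\le1,\qquad P_t(x,z)\le C\quad\hbox{for}~t\ge1,
\end{equation}
see \cite[Section~2]{SV}. Second, for fixed $h$ and $0<\alpha<1$, $K$ is bounded from $L^\infty(\Omega)$ to $C^{0,\alpha}(\overline\Omega)$ and from $C^{0,\alpha}(\overline\Omega)$ to $C^{1,\alpha}(\overline\Omega)$, see \cite[Theorem~3.5]{SV}. So a bounded positive solution of $u=Ku^p$ is in $C^{1,\alpha}(\overline\Omega)$. It also satisfies $\partial_\nu u=0$, since $u^p\in H^1(\Omega)$ puts $u$ in the domain of $A^2$.

Fix $d_0>0$ such that the normal coordinates $(y,d)\in\Gamma\times[0,3d_0]$ are smooth. Let $0\le\chi(d)\le1$ be smooth, equal to $1$ for $d\le d_0$ and to $0$ for $d\ge2d_0$. Multiplication by $\chi$ lets us pass functions between $\Omega$ and the product manifold $\M=\Gamma\times(0,\infty)$. On both spaces we write
$$w=\frac{h^2}{h^2+d^2},\qquad F_h=F(d/h)\quad\hbox{for a function}~F~\hbox{on the line}.$$
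Thus $Q_h\sim w$, and $w\ge ch^2$ in $\Omega$. On $\M$ the operator $R_h$ acts in the variable $d$, after even reflection. We also put $\mathbf K=(1+h(-\Delta_\M)^{1/2})^{-1}$, with the Neumann condition at $d=0$. The analogues of \eqref{subord} hold for $R_h$ and $\mathbf K$.

\subsection{Pointwise bounds}

\begin{lemma}\label{lem:point}
\begin{enumerate}[$(1)$]
\item We have $Kw\le Cw$ and $K\mathbf 1_{\{d<h\}}\ge cw$.
\item Let $\psi,\psi_1\in L^\infty(\Omega)$ and $|\psi|\le C_1K|\psi|+\rho$, where $\rho\geq0$ is a constant. Then, with $C$ depending on $C_1$,
$$\|\psi\|_{L^\infty}\le C\big(\rho+\|\psi_1\|_{L^\infty}+h^{-n/2}\|\psi-\psi_1\|_{L^2}\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ Let $t\le1$ and $s\le d_0$. The surface $\{d=s\}$ is at distance at least $|d(x)-s|$ from $x$, and its area in a ball of radius $r$ is at most $Cr^{n-1}$. By \eqref{poisson}, the integral of $P_t(x,\cdot)$ over it is at most $Ct/(t^2+(d(x)-s)^2)$. Using \eqref{cauchy}, and $w\le Ch^2$ on $\{d\ge d_0\}$, we get $e^{-tA}w\le C(1+t/h)w$. The same holds for $t\ge1$, where $e^{-tA}w\le C\int_\Omega w\le Ch$. Now \eqref{subord} gives $Kw\le Cw$.

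By \eqref{subord} and \eqref{poisson} the kernel of $K$ is at least $ch(h+|x-z|)^{-n-1}$. The set of $z$ with $d(z)<h$ and $|x-z|<2(h+d(x))$ has measure at least $ch(h+d(x))^{n-1}$. This gives the lower bound.

$(2)$ Split the first integral in \eqref{subord} at $\tau_0=1/(2C_1+1)$. The part $\tau<\tau_0$ contributes at most $\frac12\|\psi\|_{L^\infty}$ to $C_1K|\psi|$. For $\tau\ge\tau_0$ use $|\psi|\le|\psi_1|+|\psi-\psi_1|$ and $\|e^{-h\tau A}\|_{L^2\to L^\infty}\le Ch^{-n/2}$.
\end{proof}

\subsection{Comparison with the flat operators}

\begin{lemma}\label{lem:compare}
Let $[f]=\sup w^{-1}\big(|f|+|\nabla_y(\chi f)|+|\nabla_y^2(\chi f)|\big)$. Then
\begin{equation}\label{compinfty}
\|Kf-\chi R_h(\chi f)\|_{L^\infty(\Omega)}\le Ch[f].
\end{equation}
For every $f\in L^2(\Omega)$,
\begin{equation}\label{comp2}
\|Kf-\chi\mathbf K(\chi f)\|_{L^2(\Omega)}+\|(1-\chi)\mathbf K(\chi f)\|_{L^2(\M)}\le C\|(h+d)f\|_{L^2(\Omega)}.
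\end{equation}
\end{lemma}

\begin{proof}
We use the second formula in \eqref{subord}. The range $\tau\ge1/h$ has mass at most $h$, so it contributes at most $Ch\|f\|_{L^\infty}$ and $Ch\|f\|_{L^2}$, respectively. Let then $r=h\tau\le1$.

For \eqref{compinfty}, let $v=(1-r^2\partial_d^2)^{-1}(\chi f)$, the convolution of the even extension of $\chi f$ with $e^{-|d|/r}/(2r)$. The integral of $w$ in the variable $d$ is $O(h)$, so
$$|v|+|\nabla_yv|+|\nabla_y^2v|+r|\partial_dv|\le C[f]\,h/r.$$
In normal coordinates $\Delta-\partial_d^2$ involves only $\partial_d$, $\nabla_y$ and $\nabla_y^2$. Hence
$$(1-r^2\Delta)(\chi v)=\chi^2f+O(h[f])=f+O(h[f]).$$
Since $\partial_\nu(\chi v)=0$, we get $|G_rf-\chi v|\le Ch[f]$, and we integrate in $\tau$.

For \eqref{comp2}, put $F=\|(h+d)f\|_{L^2}$ and $\|v\|_r^2=\|v\|_{L^2}^2+r^2\|\nabla v\|_{L^2}^2$, and now let $v=(1-r^2\Delta_\M)^{-1}(\chi f)$. We have
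$$\sup_{s}\|v(\cdot,s)\|_{L^2(\Gamma)}\le r^{-1/2}\|v\|_r,\qquad\int_0^\infty\|(\chi f)(\cdot,s)\|_{L^2(\Gamma)}\,ds\le Ch^{-1/2}F.$$
Testing the equation for $v$ with $v$ therefore gives $r\|v\|_r\le C\tau^{1/2}F$. Let $\tilde d=\min\{d,3d_0\}$. Testing with $\tilde d^2v$ gives $\|\tilde dv\|_r^2\le CF\|\tilde dv\|_{L^2}+r^2\|v\|_{L^2}^2$. Consequently
$$\|\tilde dv\|_{L^2}+r\|\tilde d\,\nabla v\|_{L^2}\le C(1+\tau^{1/2})F.$$
The metrics of $\Omega$ and $\M$ differ by $O(\tilde d)$ on the support of $\chi$, and $1-\chi+|\nabla\chi|\le C\tilde d$. For $\phi\in H^1(\Omega)$, testing the equation for $v$ with $\chi\phi$ thus yields
$$\Big|\int_\Omega\big(\chi v\phi+r^2\nabla(\chi v)\cdot\nabla\phi-f\phi\big)dx\Big|\le C(1+\tau^{1/2})F\|\phi\|_r.$$
Take $\phi=\chi v-G_rf$. Then $\|G_rf-\chi v\|_{L^2}+\|(1-\chi)v\|_{L^2}\le C(1+\tau^{1/2})F$, which is integrable against $d\tau/(1+\tau^2)$.
\end{proof}

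\subsection{Conormal regularity}

By $\mathcal D$ we denote any finite product, possibly empty, of the operator $h\partial_h$ and of smooth vector fields on $\overline\Omega$ that are tangent to $\Gamma$.

\begin{definition}
A function $f(x,h)$, smooth on $\Omega\times(0,h_0)$ for some $h_0>0$, belongs to the class $\T$ if there is $N$, independent of $\mathcal D$, such that $|\mathcal Df|\le C_{\mathcal D}h^{-N}$ for every $\mathcal D$.
\end{definition}

Clearly $\T$ is an algebra, and $\chi Q_h^q\in\T$ for $q>0$ by Lemma \ref{lem:Q}. By the same lemma and scaling, the operator $S_h=(1-V_hR_h)^{-1}$ is bounded, uniformly in $h$, for the norm $\sup|f|/w$ on $\M$.

\begin{lemma}\label{lem:T}
Let $f\in\T$.
\begin{enumerate}[$(1)$]
\item If $|f|\le Ch^aw^b$, then $|\mathcal Df|\le C_{\mathcal D,\delta}h^{a-\delta}w^b$ for all $\delta>0$ and $h<h_0/2$.
\item If $f\sim w$, then $f^q\in\T$ for all $q>0$.
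\item $Kf\in\T$ and $\chi S_h(\chi f)\in\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ Use the variables $(y,\log d,\log h)$ near $\Gamma$ and $(x,\log h)$ elsewhere. Bounds for all the $\mathcal Df$ are equivalent to bounds for all the coordinate derivatives. On a cube of fixed size, $h$ and $w$ are comparable to constants. Apply there the interpolation inequality $\|f\|_{C^j}\le C\|f\|_{C^0}^{1-j/m}\|f\|_{C^m}^{j/m}$ with $m$ large, recalling that $w\ge ch^2$.

$(2)$ By $(1)$, $|\mathcal Df|\le Ch^{-\delta}f$ for all $\delta>0$. The chain rule gives $|\mathcal D(f^q)|\le Ch^{-1}f^q$.

$(3)$ Fix finitely many generators of the tangent vector fields. Let $X^I$ denote their products, and $\|f\|_{(m)}=\sum_{|I|\le m}\|X^If\|_{L^2}$. Let $\Phi_s$, $s\in\R^m$, be the composition of the flows of $m$ generators at times $s_1,\dots,s_m$. It is a diffeomorphism of $\overline\Omega$, and $v_s=(G_rf)\circ\Phi_s$ solves
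$$\int_\Omega\big(J_sv_s\phi+r^2M_s\nabla v_s\cdot\nabla\phi\big)dx=\int_\Omega J_s(f\circ\Phi_s)\phi\,dx,\qquad\phi\in H^1(\Omega),$$
where $J_s$ and $M_s$ are smooth and independent of $r$, with $J_0=1$ and $M_0=\mathrm{Id}$. For small $s$ these forms are coercive for the norm $\|\cdot\|_r$, and all their $s$--derivatives are bounded, uniformly in $r>0$. Applying $\partial_{s_1}\cdots\partial_{s_m}$ at $s=0$ and the Lax--Milgram lemma, we get $\|X^IG_rf\|_r\le C\|f\|_{(|I|)}$.

The Sobolev embeddings on the surfaces $\{d=s\}$ and in the interior, together with the trace inequality, give
$$\|v\|_{L^\infty}^2\le C\sum_{|I|\le n}\|X^Iv\|_{L^2}\|X^Iv\|_{H^1}.$$
So $\|X^IG_rf\|_{L^\infty}\le C(1+r^{-1/2})\|f\|_{(|I|+n)}$, and \eqref{subord} implies
$$\|Kf\|_{(m)}\le C\|f\|_{(m)},\qquad\|X^IKf\|_{L^\infty}\le Ch^{-1/2}\|f\|_{(|I|+n)}.$$
By the first bound, the second one also holds for every power $K^j$, $j\ge1$. Since $h\partial_hK=K^2-K$, we conclude that $Kf\in\T$.

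Finally, all the operators $(h\partial_h)^jS_h$ are uniformly bounded for the norm $\sup|f|/w$, because $(h\partial_h)^jV_h$ is bounded and $h\partial_hR_h=R_h^2-R_h$. The family $S_h$ commutes with $\nabla_y$ and, by scale invariance, with $h\partial_h+d\partial_d$. These operators and $h\partial_h$ generate every $\mathcal D$ on the support of $\chi$. Hence $\chi S_h(\chi f)\in\T$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of boundary layer solutions for every $p>1$}\label{sec:layers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $\sigma=\min\{1,p-1\}$. For subsets of $\R$, $|\cdot|$ is the outer Lebesgue measure.

\begin{theorem}[Boundary layers]\label{thm:layers}
Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded domain and let $p>1$. There is a set $\mathcal E\subset(0,1)$ with
$$|\mathcal E\cap(0,t)|\le C_mt^m,\quad\hbox{for all}~m\geq1,~0<t<1,$$
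such that for each $\e\in(0,1)\setminus\mathcal E$ problem \eqref{main} has a nonconstant solution $u_\e\in C^{1,\alpha}(\overline\Omega)$, $0<\alpha<1$, satisfying
\begin{equation}\label{profile}
u_\e\sim\frac{\e}{\e+d^2},\qquad\|u_\e-Q(d/\sqrt\e)\|_{L^\infty(\Omega)}\le C\e^{\sigma/2}.
\end{equation}
Its energy is
$$\mathcal I_\e(u_\e)=\Big(\frac{p-1}{2(p+1)}\,|\partial\Omega|\int_0^\infty Q^{p+1}\,dt+o(1)\Big)\e^{1/2}.$$
\end{theorem}

We first solve the equation up to an error of arbitrarily high order. Then we study the linearization, and finally we remove the error.

\subsection{Approximate solutions}

\begin{proposition}\label{prop:approx}
There is a constant $C_0$ with the following property. For each $m$ there is $U\in\T$ such that, for small $h$, we have $U\in H^1(\Omega)\cap C(\overline\Omega)$,
$$C_0^{-1}w\le U\le C_0w,\qquad|U-Q_h|\le C_0h^\sigma,$$
and the error $e=U^p-(1+hA)U$ satisfies $\|e\|_{L^\infty}\le h^m$.
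\end{proposition}

\begin{proof}
We look for $U=Kf$ with $E(f):=f-(Kf)^p$ small. Start with $f_0=\chi Q_h^p\in\T$. Lemma \ref{lem:point} gives $Kf_0\sim w$. Since $[f_0]\le C$, $R_hQ_h^p=Q_h$ and $(1-\chi)w\le Ch^2$, estimate \eqref{compinfty} gives $|Kf_0-Q_h|\le Ch$. Therefore
$$|E(f_0)|\le Cw^{p-1}\min\{h,w\}\le Ch^\sigma w.$$

Suppose now that $f\in\T$, $|f-f_0|\le Ch^\sigma w$ and $|E(f)|\le Ch^aw$ for some $a\ge\sigma$. For small $h$ we have $Kf\sim w$, so $E=E(f)\in\T$ by Lemma \ref{lem:T}. Define
$$v=S_h(\chi E),\qquad\phi=\chi v+(1-\chi^2)E=E+\chi V_hR_hv.$$
Then $\phi\in\T$, and $v$, $R_hv$, $\phi$ and $K\phi$ are all bounded by $Ch^aw$. Lemma \ref{lem:T}$(1)$ gives $[\phi]\le Ch^{a-1/2}$. Moreover $|\chi\phi-v|\le Ch^{a+2}$, because $\chi\phi=v$ for $d\le d_0$. By \eqref{compinfty},
\begin{equation}\label{gain}
|K\phi-\chi R_hv|\le Ch^{a+1/2}.
\end{equation}
The function $\widetilde V=p\int_0^1(Kf-sK\phi)^{p-1}ds$ satisfies $0<\widetilde V\le Cw^{p-1}$ and $|\widetilde V-V_h|\le Ch^{\sigma^2}$. We have
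$$E(f-\phi)=E-\phi+\widetilde VK\phi=\widetilde VK\phi-\chi V_hR_hv.$$
Each of the last two terms is $O(h^aw^p)$, and by \eqref{gain} their difference is $O(h^{a+\sigma^2/2})$. Taking a geometric mean of the two bounds,
$$|E(f-\phi)|\le Ch^{a+\beta}w,\qquad\beta=\frac{\sigma^2(p-1)}{2p}>0.$$
So $f-\phi$ satisfies the same assumptions as $f$, with $a+\beta$ in place of $a$. After finitely many steps the exponent exceeds $m$. All the corrections after the first one are $o(h^\sigma)w$, so $C_0$ can be chosen independently of $m$.
\end{proof}

Given such a function $U$, put
$$W=pU^{p-1},\qquad\LL=hA+1-W,\qquad N(\psi)=(U+\psi)_+^p-U^p-W\psi.$$
Then $u=U+\psi$ solves $u=Ku_+^p$ if and only if
\begin{equation}\label{psi}
\psi=K\big(W\psi+N(\psi)+e\big).
\end{equation}
Proposition \ref{prop:approx} and Lemma \ref{lem:T}$(1)$, applied to $W-\chi V_h$, give the uniform estimates
\begin{equation}\label{W}
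|W-V_h|\le Ch^{\sigma^2},\qquad h\partial_hW=-(tV')_h+o(1).
\end{equation}

\subsection{Small eigenvalues of the linearization}

On $\Omega$ and on $\M$ we use from now on the normalized norm $\|f\|=h^{-1/2}\|f\|_{L^2}$ and its scalar product $\langle\cdot,\cdot\rangle$. Let
$$\mathbf T=1-\mathbf KV_h\quad\hbox{on}~L^2(\M),\qquad\Lambda=h(-\Delta_\Gamma)^{1/2}.$$
On the eigenspace where $\Lambda=\xi$, and in the variable $t=d/h$, the operator $\mathbf T$ is $1-(1+\omega_\xi)^{-1}V$. Thus \eqref{fiber} shows that for $\Psi\in L^2(\M)$ and $b(y)=\int_0^\infty\Psi(y,ht)Z(t)\,dt$,
\begin{equation}\label{model}
\|\Psi-bZ_h\|+\|\min\{1,|\Lambda-k|\}\,b\|_{L^2(\Gamma)}\le C\|\mathbf T\Psi\|.
\end{equation}
The next lemma allows us to use this in $\Omega$.

\begin{lemma}\label{lem:transfer}
If $\psi=K(W\psi+F+H)$ with $\psi,F,H\in L^2(\Omega)$, then
\begin{equation}\label{transfer}
\|(1-\chi)\psi\|+\|\mathbf T(\chi\psi)-\mathbf K(\chi F)\|\le C\big(h^{\sigma^2}\|\psi\|+\|(h+d)F\|+\|H\|\big).
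\end{equation}
In particular, for every $\phi\in H^1(\Omega)$,
\begin{equation}\label{quasimode}
\|(1-\chi)\phi\|+\|\mathbf T(\chi\phi)\|\le C\big(h^{\sigma^2}\|\phi\|+\|\LL\phi\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $v=\mathbf K(\chi V_h\psi+\chi F)$, and note that $(h+d)V_h\le Ch^\sigma$ in $\Omega$. By \eqref{W} and \eqref{comp2}, both $\|\psi-\chi v\|$ and $\|(1-\chi)v\|$ are bounded by the right hand side of \eqref{transfer}. Since $\mathbf T(\chi\psi)-\mathbf K(\chi F)=\chi\psi-v$, \eqref{transfer} follows. For \eqref{quasimode} take $F=0$ and $H=\LL\phi$.
\end{proof}

Let $\mu_0(h)\le\mu_1(h)\le\cdots$ be the eigenvalues of $\LL$. By the min-max principle they are locally Lipschitz in $h$.

\begin{lemma}[Speed of the eigenvalues]\label{lem:speed}
There is $c_0>0$ such that, for all $j$ and almost every small $h$, $|\mu_j(h)|\le c_0$ implies $h\mu_j'(h)\ge\gamma/2$.
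\end{lemma}

\begin{proof}
Let $\mu_j$ be differentiable at $h$. Along a sequence $h'\to h$, normalized eigenfunctions $\phi_{h'}$ for $\mu_j(h')$ converge weakly in $H^1$ to an eigenfunction $\phi$ for $\mu_j(h)$, with $\|\phi\|=1$. Divide
$$(\mu_j(h')-\mu_j(h))\langle\phi_{h'},\phi\rangle=\langle(\LL(h')-\LL(h))\phi_{h'},\phi\rangle$$
by $h'-h$ and pass to the limit. Using $\LL\phi=\mu_j\phi$ and \eqref{W}, we find
$$h\mu_j'=\langle(hA-h\partial_hW)\phi,\phi\rangle=\mu_j+\langle(V+tV'-1)_h\phi,\phi\rangle+o(1).$$
By \eqref{model} and \eqref{quasimode}, $\|\phi-\chi bZ_h\|\le C|\mu_j|+o(1)$ for some $b$ with $\|b\|_{L^2(\Gamma)}\le C$. For any fixed bounded $F$, dominated convergence in $t=d/h$ gives, uniformly in $b$,
$$\langle F_h\chi bZ_h,\chi bZ_h\rangle=\|b\|_{L^2(\Gamma)}^2\Big(\int FZ^2+o(1)\Big).$$
Take first $F=1$ and then $F=V+tV'-1$. By \eqref{virial} we obtain $h\mu_j'=\gamma+O(|\mu_j|)+o(1)$, uniformly in $j$ as long as $|\mu_j|\le1$.
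\end{proof}

\subsection{Proof of Theorem \ref{thm:layers}}

Let $\mathcal E$ be the set of $\e\in(0,1)$ for which \eqref{main} has no nonconstant solution $u$ with
\begin{equation}\label{bounds}
(2C_0)^{-1}w\le u\le2C_0w,\qquad|u-Q_h|\le2C_0h^\sigma.
\end{equation}
Fix $m\ge n$, and take $U$ from Proposition \ref{prop:approx} with $\|e\|_{L^\infty}\le h^{2m+2n+2}$.

\smallskip
\noindent{\sc Step 1. The resonant values are rare.} Let $h_1$ be small. Since $\mu_j(h)\ge h\lambda_j^{1/2}-C$, Weyl's law shows that at most $Ch_1^{-n}$ of the functions $\mu_j$ take a value below $1$ on $[h_1/2,h_1]$. By Lemma \ref{lem:speed}, the truncation of $\mu_j$ to $[-c_0,c_0]$ is nondecreasing, and the set of $h\in[h_1/2,h_1]$ with $|\mu_j(h)|\le h_1^m$ has measure at most $Ch_1^{m+1}$. Sum over $j$ and over dyadic intervals. For small $t$, we get
\begin{equation}\label{nonres}
\|\LL^{-1}\|_{L^2\to L^2}\le h^{-m}
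\end{equation}
for all $h\in(0,t)$ outside a set of measure at most $Ct^{m+1-n}$.

\smallskip
\noindent{\sc Step 2. Removing the error.} Let $h$ be small and assume \eqref{nonres}. On $L^2$ we have $(1-KW)^{-1}=1+\LL^{-1}W$. On $C(\overline\Omega)$ the operator $KW$ is compact, so $1-KW$ is invertible there too. Lemma \ref{lem:point}$(2)$ with $\psi_1=0$ bounds the norm of this inverse by $Ch^{-m-n/2}$. Since $U\ge ch^2$, we have $|N'(\psi)|\le Ch^{-2}|\psi|$ whenever $|\psi|\le U/2$. Hence, on the ball $\|\psi\|_{L^\infty}\le h^{m+n+2}$, the map
$$\psi\longmapsto(1-KW)^{-1}K\big(N(\psi)+e\big)$$
has Lipschitz constant $O(h^{n/2})$, and its value at $0$ has norm $O(h^{n/2}h^{m+n+2})$. It therefore has a fixed point, which solves \eqref{psi}. The function $u=U+\psi$ solves \eqref{main} and satisfies \eqref{bounds}. In particular it is not constant, so $h^2\notin\mathcal E$.

\smallskip
\noindent{\sc Step 3. Conclusion.} The set $\mathcal E$ does not depend on $m$, so Steps 1 and 2 give the estimate of its measure. The regularity of $u$ was recalled in Section \ref{sec:linear}. For a solution, $\mathcal I_\e(u)=(\frac12-\frac1{p+1})\int_\Omega u^{p+1}$. The energy expansion follows from \eqref{bounds} by dominated convergence in the variables $(y,d/h)$.\qed

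%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Planar domains: existence for every small $\e$}\label{sec:plane}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theorem}[Existence at resonance]\label{thm:plane}
Let $\Omega\subset\R^2$ be a smooth bounded domain. Let $p\ge3$ and $B(p)\ne0$, for instance $p\ge5$. Then for every sufficiently small $\e>0$ problem \eqref{main} has a nonconstant solution $u_\e\in C^{1,\alpha}(\overline\Omega)$, $0<\alpha<1$, with
$$\|u_\e-Q(d/\sqrt\e)\|_{L^\infty(\Omega)}\le C\e^{1/4}.$$
\end{theorem}

The range $1<p<3$ is covered by \cite{SV}, so Proposition \ref{prop:B} gives the following consequence.

\begin{corollary}\label{cor:plane}
There is a finite set $\mathcal P\subset[3,5)$ such that, for every $p\in(1,\infty)\setminus\mathcal P$ and every smooth bounded planar domain, problem \eqref{main} has a nonconstant solution for all small $\e$.
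\end{corollary}

In the rest of this section $n=2$ and $p\ge3$, so that $\sigma=1$. We fix $U$ as in Proposition \ref{prop:approx} with $\|e\|_{L^\infty}\le h^3$.

\subsection{Envelopes and a spectral gap}

Let $y$ be the arclength on each of the closed curves forming $\Gamma$, and $D_y=-i\partial_y$. Then $\Lambda=h|D_y|$. Put $I=(9k/10,11k/10)$ and $\Pi=\mathbf 1_I(\Lambda)$. The projection $\Pi$ commutes with $\mathbf K$ and $\mathbf T$.

For a real $\Psi\in L^2(\M)$, with $b$ as in \eqref{model}, we call $a=2\cdot\mathbf 1_I(hD_y)b$ the \emph{envelope} of $\Psi$. It depends linearly on $\Psi$, and only on $\Pi\Psi$. Moreover $\re a=\Pi b$ and $\|a\|_{L^2(\Gamma)}\le2\|\Psi\|$. Write
$$Z[a]=(\re a)Z_h,\qquad|a|_1=\|a\|_{L^2(\Gamma)}+\|(D_y-k/h)a\|_{L^2(\Gamma)}.$$
Since $\big|\partial_y|a|\big|\le|(D_y-k/h)a|$, we have $\|a\|_{L^\infty}\le C|a|_1$. From \eqref{model} we get
\begin{equation}\label{envelope}
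\|\Psi-Z[a]\|\le C\|\mathbf T\Psi\|,\qquad|a|_1\le C\big(\|\Psi\|+h^{-1}\|\Pi\mathbf T\Psi\|\big).
\end{equation}
For a real $\phi\in H^1(\Omega)$ let $a_\phi$ be the envelope of $\chi\phi$, and let $\|\phi\|_*=\|\phi\|+h^{-1}\|\LL\phi\|$. By \eqref{quasimode} and \eqref{envelope},
\begin{equation}\label{test}
\|\phi-\chi Z[a_\phi]\|\le Ch\|\phi\|_*,\qquad|a_\phi|_1\le C\|\phi\|_*.
\end{equation}

\begin{lemma}\label{lem:gap}
The number of eigenvalues of $\LL$ in $[-h,h]$ is bounded by an integer $M$ independent of $h$. Let $\delta=1/(10(M+1))$. For each small $h$ there is $\eta>0$ such that
\begin{equation}\label{gap}
h^{6/5}\le\eta^2\le h^{1+\delta},\qquad|\mu_j(h)|\notin(h^\delta\eta^2,h^{-\delta}\eta^2]\quad\hbox{for all}~j.
\end{equation}
\end{lemma}

\begin{proof}
If $\phi$ is in the spectral subspace of $[-h,h]$, then $\|\phi\|_*\le2\|\phi\|$. By \eqref{test},
$$\|\phi\|+|a_\phi|_1\le C_1\|a_\phi\|_{L^2(\Gamma)}.$$
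Hence $\phi=0$ if the Fourier coefficients of $a_\phi$ vanish at all the frequencies within $2C_1$ of $k/h$. The number of these frequencies is bounded, which proves the first claim. One of the $M+1$ disjoint intervals $(h^{1+2(i+1)\delta},h^{1+2i\delta}]$, $0\le i\le M$, then contains no $|\mu_j|$. For that $i$ take $\eta^2=h^{1+(2i+1)\delta}$.
\end{proof}

We will use repeatedly that
$$h=o(\eta),\qquad\eta^2=o(h),\qquad\|e\|\le Ch^{5/2}=o(\eta^3).$$
Let $P$ be the spectral projection of $\LL$ for $[-h^\delta\eta^2,h^\delta\eta^2]$, which may be zero. Its rank is at most $M$. Applying Lemma \ref{lem:point}$(2)$ to the eigenfunctions, we get $\|P\psi\|_{L^\infty}\le Ch^{-1/2}\|\psi\|$.

\subsection{A priori estimates}

We embed \eqref{psi} in the family of equations
\begin{equation}\label{homotopy}
\psi=K\big(W\psi-\zeta P\psi+\kappa N(\psi)+\kappa e\big),\qquad0\le\kappa\le1,\quad|\zeta|\le h,
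\end{equation}
that is, $\LL\psi+\zeta P\psi=\kappa(N(\psi)+e)$. We consider them in the bounded open set
$$\mathcal O=\big\{\psi\in C(\overline\Omega):\|\psi\|<\eta,~\|\psi\|_{L^\infty}<h^{1/2}\big\}.$$
The main point is that the nonlinearity, although quadratic, acts on the resonant modes as a cubic term.

\begin{lemma}\label{lem:cubic}
Let $\psi\in\overline{\mathcal O}$ solve \eqref{homotopy} and let $a=a_\psi$. Then
\begin{equation}\label{apriori}
|a|_1+\|\psi\|_{L^\infty}\le C\eta,\qquad\|\psi-\chi Z[a]\|\le C\eta^2.
\end{equation}
For all real $\phi\in H^1(\Omega)$, with $B_1$ and $B_2$ as in \eqref{B},
\begin{equation}\label{cubic}
\langle N(\psi),\phi\rangle=\frac{B_1+\kappa B_2}{16}\re\int_\Gamma|a|^2a\,\overline{a_\phi}\,dy+o(\eta^3)\|\phi\|_*,
\end{equation}
uniformly in $\psi$, $\phi$, $\kappa$ and $\zeta$.
\end{lemma}

\begin{proof}
{\sc Step 1. First order description.} Let $q=p(p-1)Q^{p-2}$, so that $g=qZ^2$. As $p\ge3$, we have $(h+d)q_h\le Ch$, and Taylor's formula gives
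\begin{equation}\label{taylor}
N(\psi)=\tfrac12\big(q_h+O(h)\big)\psi^2+\tfrac16\Theta\psi^3.
\end{equation}
Here $\Theta$ is bounded, and $\Theta-p(p-1)(p-2)Q_h^{p-3}\to0$ uniformly on the sets where $d/h$ stays bounded. In particular $|N(\psi)-\frac12q_h\psi^2|\le Ch|\psi|$. Put $\Psi=\chi\psi$. Lemma \ref{lem:transfer} with $F=\frac\kappa2q_h\psi^2$ gives
\begin{equation}\label{flat}
\|(1-\chi)\psi\|+\big\|\mathbf T\Psi-\tfrac\kappa2\mathbf K(q_h\Psi^2)\big\|\le Ch\eta.
\end{equation}
By \eqref{envelope}, the remainder $\Psi'=\Psi-Z[a]$ satisfies
\begin{equation}\label{remainder}
\|\Psi'\|\le C\eta\big(\|\psi\|_{L^\infty}+h\big)\le Ch^{1/2}\eta.
\end{equation}
The function $(\re a)^2=\frac12(|a|^2+\re a^2)$ contains only frequencies with $\Lambda<k/5$ or $\Lambda>9k/5$. Therefore
\begin{equation}\label{notriads}
\Pi\big(q_hZ[a]^2\big)=0.
\end{equation}
Since $\Psi^2-Z[a]^2=\Psi'(\Psi+Z[a])$, estimates \eqref{flat} and \eqref{remainder} imply
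$$\|\Pi\mathbf T\Psi\|\le Ch\eta+Ch^{1/2}\eta\big(h^{1/2}+|a|_1\big).$$
By \eqref{envelope}, $|a|_1\le C\eta+Ch^{-1/2}\eta|a|_1$. As $\eta=o(h^{1/2})$, this gives $|a|_1\le C\eta$.

Equation \eqref{homotopy} shows that $|\psi|\le CK|\psi|+C\eta$. Lemma \ref{lem:point}$(2)$ with $\psi_1=\chi Z[a]$ then yields
$$\|\psi\|_{L^\infty}\le C\eta+Ch^{-1/2}\|\psi-\chi Z[a]\|\le C\eta.$$
Going back to \eqref{remainder}, we get $\|\Psi'\|\le C\eta^2$. This proves \eqref{apriori}.

\smallskip
\noindent{\sc Step 2. Second order description.} Define
$$\Psi_2=\tfrac14|a|^2(L_0^{-1}g)_h+\tfrac14(\re a^2)(L_{2k}^{-1}g)_h.$$
By the product rule,
$$\|\Lambda|a|^2\|_{L^2(\Gamma)}+\|(\Lambda-2k)\re a^2\|_{L^2(\Gamma)}\le Ch|a|_1^2\le Ch\eta^2.$$
Where $\Lambda=\xi$, the operator $\mathbf T$ acts as $(1+\omega_\xi)^{-1}L_\xi$, and $\|L_\xi-L_{\xi'}\|\le|\xi-\xi'|$. Hence
$$\big\|\mathbf T\Psi_2-\tfrac12\mathbf K(q_hZ[a]^2)\big\|\le Ch\eta^2.$$
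Step 1 gives $\|\Psi^2-Z[a]^2\|\le C\eta^3\le Ch\eta$, so $\|\mathbf T(\Psi-\kappa\Psi_2)\|\le Ch\eta$ by \eqref{flat}. As $\Pi\Psi_2=0$, the envelope of $\Psi-\kappa\Psi_2$ is again $a$. By \eqref{envelope},
\begin{equation}\label{second}
\|\Psi'-\kappa\Psi_2\|\le Ch\eta.
\end{equation}

\smallskip
\noindent{\sc Step 3. Proof of \eqref{cubic}.} We may assume $\|\phi\|_*=1$. Then $\|a_\phi\|_{L^\infty}\le C$ by \eqref{test}. Since $\|N(\psi)\|\le C\eta^2$, replacing $\phi$ by $\chi Z[a_\phi]$ produces an error $O(h\eta^2)=o(\eta^3)$. Let $X=\re\int_\Gamma|a|^2a\,\overline{a_\phi}$. A product of four envelopes and conjugates of envelopes has zero integral unless exactly two factors are conjugated, by the choice of $I$. Thus
\begin{gather*}
\int_\Gamma|a|^2\re a\,\re a_\phi=\frac X2,\qquad\int_\Gamma\re a^2\,\re a\,\re a_\phi=\frac X4,\\
\int_\Gamma(\re a)^3\re a_\phi=\frac{3X}8.
\end{gather*}

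Consider the quadratic term of \eqref{taylor}. The volume elements of $\Omega$ and $\M$ differ by $O(d)$, and $d\,q_h\le Ch$. So, up to $O(h\eta^2)$, this term contributes $\frac12\langle q_h\Psi^2,Z[a_\phi]\rangle$, computed on $\M$. Write $\Psi^2=Z[a]^2+2Z[a]\Psi'+(\Psi')^2$. The first summand contributes nothing, by \eqref{notriads}, and the last one contributes $O(\eta^4)$. By \eqref{second}, the middle one gives, up to $O(h\eta^2)$,
$$\kappa\langle q_hZ[a]\Psi_2,Z[a_\phi]\rangle=\kappa\Big(\frac18(g,L_0^{-1}g)+\frac1{16}(g,L_{2k}^{-1}g)\Big)X=\frac{\kappa B_2}{16}X.$$

In the cubic term, \eqref{apriori} lets us replace $\psi$ by $\chi Z[a]$ with an error $O(\eta^4)$. Dominated convergence in $t=d/h$ then shows that this term contributes $\frac16B_1\cdot\frac38X+o(\eta^3)$. Adding the two contributions gives \eqref{cubic}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}

Let $\zeta_0=-h\operatorname{sign}B(p)$. We move $(\kappa,\zeta)$ along the segment from $(0,\zeta_0)$ to $(1,\zeta_0)$, and then along the segment from $(1,\zeta_0)$ to $(1,0)$. We claim that for small $h$, and for all these parameters, \eqref{homotopy} has no solution on $\partial\mathcal O$.

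Let $\psi\in\overline{\mathcal O}$ be a solution. By \eqref{apriori}, $\|\psi\|_{L^\infty}=o(h^{1/2})$, so it suffices to show that $\|\psi\|=o(\eta)$. Test the equation with $\phi=\LL^{-1}(1-P)\psi$, where the inverse is taken on the range of $1-P$. By \eqref{gap},
$$\|\phi\|_*\le2h^\delta\eta^{-2}\|(1-P)\psi\|,$$
and by \eqref{cubic}, $\|(1-P)\psi\|^2=\kappa\langle N(\psi)+e,\phi\rangle\le C\eta^3\|\phi\|_*$. Hence
\begin{equation}\label{perp}
\|(1-P)\psi\|\le Ch^\delta\eta.
\end{equation}
Next test with $\phi=P\psi$. We have $\|\phi\|_*\le2\eta$ and $|\langle\LL\psi,\phi\rangle|\le h^\delta\eta^4$, while $\|a_\phi-a\|_{L^2(\Gamma)}=o(\eta)$ by \eqref{perp}. So \eqref{cubic} gives
\begin{equation}\label{final}
\zeta\|P\psi\|^2=\frac{\kappa(B_1+\kappa B_2)}{16}\int_\Gamma|a|^4\,dy+o(\eta^4).
\end{equation}

On the first segment $|\zeta|=h$. Then $\|P\psi\|^2\le C\eta^4/h=o(\eta^2)$, and $\|\psi\|=o(\eta)$ by \eqref{perp}. On the second segment $\kappa=1$ and $\zeta B(p)\le0$. Since $B_1+B_2=B(p)\ne0$, \eqref{final} forces $\int_\Gamma|a|^4=o(\eta^4)$. By \eqref{apriori},
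$$\|\psi\|\le C\|a\|_{L^2(\Gamma)}+C\eta^2=o(\eta).$$
The claim is proved.

The right hand side of \eqref{homotopy} is a compact homotopy on $\overline{\mathcal O}$. For $\kappa=0$ the equation is linear, and by the claim it has only the trivial solution. Its Leray--Schauder degree in $\mathcal O$ is therefore $\pm1$. By homotopy invariance the same is true for $(\kappa,\zeta)=(1,0)$, so \eqref{psi} has a solution $\psi\in\mathcal O$.

The function $u=U+\psi$ satisfies $u=Ku_+^p$ and $|u-Q_h|\le Ch^{1/2}=C\e^{1/4}$. In particular $u$ is not constant, and $u\ge c$ on $\{d<h\}$. Lemma \ref{lem:point}$(1)$ now gives $u\ge cw>0$ in $\overline\Omega$, so $u$ solves \eqref{main}.\qed

\begin{remark}
{\rm The assumption $n=2$ is used in the bound $\|a\|_{L^\infty}\le C|a|_1$, in Lemma \ref{lem:gap} and, above all, in \eqref{notriads}. When $\Gamma$ has dimension two or more, three tangential frequencies of length $k$ can add up to zero. The quadratic term then acts directly on the resonant modes, and the argument of this section does not apply.}
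\end{remark}

\begin{thebibliography}{99}

\bibitem{ABIK}
{\sc T.~Akahori, Y.~Bahri, S.~Ibrahim, and H.~Kikuchi}, {\em Pitchfork bifurcation at line solitons for nonlinear Schr\"odinger equations on the product space $\mathbb R\times\mathbb T$}, arXiv:2103.05887.

\bibitem{Chen}
{\sc G.~Chen}, {\em Singularly perturbed Neumann problem for fractional Schr\"odinger equations}, arXiv:1409.4556.

\bibitem{CC1}
{\sc E.~Cinti and F.~Colasuonno}, {\em A nonlocal supercritical Neumann problem}, arXiv:1904.02635.

\bibitem{CC2}
{\sc E.~Cinti and F.~Colasuonno}, {\em Existence and non-existence results for a semilinear fractional Neumann problem}, arXiv:2211.08315.

\bibitem{Dancer}
{\sc E.~N. Dancer}, {\em New solutions of equations on $\mathbb R^n$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4), 30 (2001), pp.~535--563.

\bibitem{dPKW}
{\sc M.~del Pino, M.~Kowalczyk, and J.~Wei}, {\em Concentration on curves for nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math., 60 (2007), pp.~113--146.

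\bibitem{FL}
{\sc R.~L. Frank and E.~Lenzmann}, {\em Uniqueness of non-linear ground states for fractional Laplacians in $\mathbb R$}, Acta Math., 210 (2013), pp.~261--318.

\bibitem{FLS}
{\sc R.~L. Frank, E.~Lenzmann, and L.~Silvestre}, {\em Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math., 69 (2016), pp.~1671--1726. Numbering as in arXiv:1302.2652.

\bibitem{GT}
{\sc S.~Gandal and J.~Tyagi}, {\em Asymptotic behaviour of the least energy solutions of fractional semilinear Neumann problem}, arXiv:2301.03260.

\bibitem{Kato}
{\sc T.~Kato}, {\em Perturbation Theory for Linear Operators}, Springer-Verlag, Berlin, second~ed., 1976.

\bibitem{LN}
{\sc C.-S. Lin and W.-M. Ni}, {\em On the diffusion coefficient of a semilinear Neumann problem}, in Calculus of Variations and Partial Differential Equations (Trento, 1986), vol.~1340 of Lecture Notes in Math., Springer, Berlin, 1988, pp.~160--174.

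\bibitem{LNT}
{\sc C.-S. Lin, W.-M. Ni, and I.~Takagi}, {\em Large amplitude stationary solutions to a chemotaxis system}, J. Differential Equations, 72 (1988), pp.~1--27.

\bibitem{MM1}
{\sc A.~Malchiodi and M.~Montenegro}, {\em Boundary concentration phenomena for a singularly perturbed elliptic problem}, Comm. Pure Appl. Math., 55 (2002), pp.~1507--1568.

\bibitem{MM2}
{\sc A.~Malchiodi and M.~Montenegro}, {\em Multidimensional boundary layers for a singularly perturbed Neumann problem}, Duke Math. J., 124 (2004), pp.~105--143.

\bibitem{Melrose}
{\sc R.~B. Melrose}, {\em The Atiyah--Patodi--Singer Index Theorem}, A K Peters, Wellesley, MA, 1993.

\bibitem{SV}
{\sc P.~R. Stinga and B.~Volzone}, {\em Fractional semilinear Neumann problems arising from a fractional Keller--Segel model}, Calc. Var. Partial Differential Equations, 54 (2015), pp.~1009--1042. Numbering as in arXiv:1406.7406.

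\bibitem{U}
{\sc N.~S. Ustinov}, {\em On solvability of a critical semilinear problem with the spectral Neumann fractional Laplacian}, St. Petersburg Math. J., 33 (2022).

\bibitem{WZ}
{\sc X.-J. Wang and X.~Zhang}, {\em Infinitely many positive solutions to the critical Neumann problem by minimax principle}, arXiv:2612.40187.

\end{thebibliography}
\end{document}
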